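\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3.3cm,right=3.3cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{step}{Step}[proposition]

\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}\newcommand{\fw}{\mathfrak w}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathrm U}\newcommand{\pd}{\partial}
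\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\gr}{gr}

\title{Simple Lie rings of Lascar rank below $\omega^2$\\
\Large (The return of the derivation)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textbf{Abstract.} A simple superstable Lie ring of characteristic $0$ and
Lascar rank $<\omega^2$ is \textbullet~a finite-dimensional Lie algebra over a
definable field, or \textbullet~the ring of vector fields $K\pd$ of a definable
differential field. The bound is sharp. In every rank, a single first-order
sentence detects the first case.
\end{quote}

\begin{center}
\S~1.~Introduction\quad---\quad\S~2.~Generalities\quad---\quad
\S~3.~Proofs\quad---\quad\S~4.~Questions
\end{center}

\section{Introduction}

We begin with the statement. Readers from outside logic may think of a
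superstable structure as one whose definable sets carry an ordinal, the Lascar
rank $\U$, which behaves roughly like a dimension.

\begin{theorem*}
Let $\fg$ be a simple superstable Lie ring of characteristic $0$.
\begin{itemize}
\item If $\U(\fg)<\omega^2$, there is a definable algebraically closed field $K$
such that either $\fg$ is a finite-dimensional Lie algebra over $K$, or $K$ has
a definable derivation $\pd\neq0$ and $\fg\simeq K\pd$ definably.
\item Whatever its rank, $\fg$ is a finite-dimensional Lie algebra over a
definable field if and only if $[x,[x,[x,y]]]=x$ has no solution with $x\neq0$.
\end{itemize}
\end{theorem*}

The first item is a complete classification, and the main result. The second
is proved first, and reduces it to the study of a surjective inner derivation.
We do not classify the simple rings of rank $\geq\omega^2$.

\subsection{Witt rings}\label{s:witt}

\paragraph{Vector fields on a line.}
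For a commutative ring $A$ with a derivation $\pd\colon a\mapsto a'$, let $A\pd$
be the group $A$ with bracket $[a,b]=ab'-a'b$. When $A=K$ is a field and
$\pd\neq0$ we call it a \emph{Witt ring}. If $(K,\pd)$ is superstable of
characteristic $0$, then $\pd$ is onto (\S~\ref{s:facts}). Since
$[a,b]=a^2(b/a)'$, so is every non-zero inner derivation. Hence $K\pd$ is
simple, and is not a finite-dimensional Lie algebra over any field. A
differentially closed field gives an example of rank $\omega$.

\paragraph{The bound $\omega^2$.}
Let $K$ be differentially closed with two commuting derivations; its rank is
$\omega^2$ \cite{McG}. Equip $K$ modulo constants with the bracket
$\pd_1a\,\pd_2b-\pd_2a\,\pd_1b$. Again non-zero inner derivations are onto, so
this ring is simple and not finite-dimensional. It is not a Witt ring either.
In a Witt ring, the Casimir operator of a subring $\mathfrak{sl}_2(\bQ)$ is the
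multiplication by a field element, by \eqref{e:wr} below. Here, that of the
quadratic forms in two coordinates has different eigenvalues on linear and on
quadratic forms.

\paragraph{When a linear structure is given.}
The two outcomes of the theorem are familiar from settings where the bracket
is a differential operator by assumption: finite Lie conformal algebras
\cite{DK}, and differential Lie algebras \cite{NW}; see \cite{Cas} for the
linear ones. We assume neither a field nor a derivation. The work consists in
finding them.

\subsection{Lie rings of infinite rank}

\paragraph{The problem.}
Cherlin \cite{Che} conjectured that simple $\omega$-stable groups are algebraic,
and Berline \cite{Ber} took up the superstable version. Neither assumes the
rank finite. Witt rings refute the literal translation to Lie rings, and leave
the following.

\begin{problem*}
Determine the simple superstable Lie rings of characteristic $0$. In
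particular, when are they finite-dimensional over a definable field?
\end{problem*}

\paragraph{Earlier work.}
Lie rings of finite Morley rank were studied by Zilber, Nesin \cite{Nes} and
Rosengarten \cite{Ros}. Deloro and Tindzogho Ntsiri \cite{DT} prove that the
simple ones of characteristic $0$ are finite-dimensional over a definable
field, a result they trace to Zilber, and rule out rank $4$ in characteristic
$>3$. Invitti \cite{Inv} extends this line to finite-dimensional theories.
Infinite rank lies outside these works. There, one can still obtain a definable
field of scalars (see \cite{MS} and Lemma~\ref{l:scalars}), but its rank may be
negligible compared with that of $\fg$.

\paragraph{What is borrowed.}
The method is that of \cite{DT}. One linearises a minimal piece, extracts
integer eigenspaces before any global linear structure is known, and makes
unbalanced dimensions collide. Proposition~\ref{p:eigen} also reuses their
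proof of nilpotence by the descending chain condition. Their lemma that fields
have no definable derivations is what fails here.

The choice of Cartan subring follows Barnes \cite{Bar}, the operators of
Lemma~\ref{l:wr} are Razmyslov's \cite{Raz}, and the use of a minimal ideal in
Proposition~\ref{p:ident} is in the manner of Guillemin \cite{Gui}. In
\S~\ref{s:modules}, the maps $w\mapsto\rho(w)v$ and the products vanishing near
a diagonal come from Billig and Futorny \cite{BF}. The expectation that ideals
of the enveloping algebra lead to forms supported at finitely many points comes
from Petukhov and Sierra \cite{PeS}.

\paragraph{Our results.}
Theorem~\ref{t:any} is the criterion in arbitrary rank. Theorem~\ref{t:mod}
concerns modules over Witt rings. Theorem~\ref{t:main} is the classification.
Superstable groups of rank $\omega$ are abelian-by-finite \cite{BL}; the
counterpart for Lie rings is as follows.

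\begin{corollary*}
A superstable Lie ring of characteristic $0$ and Lascar rank $\omega$ is abelian
or a Witt ring.
\end{corollary*}

\section{Notation, facts, lemmas}

\subsection{Notation; spaces and dimension}

Characteristic $0$ means torsion-free and divisible, and simple rings are
non-abelian. Definable means interpretable with parameters. We work in a
sufficiently saturated superstable structure. Nothing is lost: the absence of
definable ideals passes to elementary extensions and implies simplicity
(Lemma~\ref{l:scalars}), while our conclusions are first-order once the
defining formulas are fixed.

\begin{itemize}
\item A \emph{space} is a definable $\bQ$-vector space, and a \emph{subspace} is
a definable $\bQ$-subspace. Definable Lie rings, subrings, ideals and modules
are always understood to be spaces.
\item For a subspace $V'\leq V$ we have the Lascar inequalities \cite{BL}:
\[\U(V')+\U(V/V')\leq\U(V)\leq\U(V')\oplus\U(V/V').\]
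So proper subspaces have smaller rank, and descending chains of subspaces stop.
Injective definable endomorphisms are onto. Hence a definable automorphism
which maps $V'$ into itself is bijective on $V'$ and on $V/V'$.
\item The \emph{hull} $\overline X$ of $X\subseteq V$ is the least subspace
containing it; $X$ is \emph{dense} if $\overline X=V$. Definable multilinear
identities and inclusions pass to hulls, one variable at a time.
\item We fix an ordinal $\alpha$ and consider spaces of rank
$<\omega^{\alpha+1}$. Let $\dim V$ be the coefficient of $\omega^\alpha$ in
$\U(V)$. It is additive in exact sequences. Call $V$ \emph{small} if
$\dim V=0$, and \emph{large} otherwise.
\item $V^\circ$ is the least subspace with small quotient, and $V$ is
\emph{connected} if $V=V^\circ$. Images of connected spaces are connected, and
small connected spaces are zero. Any sum of connected subspaces of $V$ is the
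sum of at most $\dim V$ of them, so it is a connected subspace.
\item A \emph{family} is a connected space of endomorphisms of $V$, acting
definably. A family annihilates every small subspace that it leaves invariant.
\item A \emph{surjective pair} $(\fw,x)$ consists of a definable Lie ring
$\fw\neq0$ and $x\in\fw$ with $[x,\fw]=\fw$.
\end{itemize}

In a Lie ring, $\fg^\circ$ is an ideal. So a simple $\fg$ is connected once
$\alpha$ is chosen to make it large.

\subsection{Facts}\label{s:facts}

\begin{fact}\label{f:fields}
Let $K$ be a superstable field of characteristic $0$.
\begin{enumerate}[(i)]
\item \cite{CS} $K$ is algebraically closed.
\item \cite{PS} If $\pd\neq0$ is a definable derivation, $(K,\pd)$ has no proper
Picard--Vessiot extension. That is, if $Y$ is a finite-dimensional $K$-vector
space and $\nabla$ an additive map with $\nabla(ay)=a'y+a\nabla y$, then $Y$ has
a basis killed by $\nabla$.
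\end{enumerate}
\end{fact}

A large field is connected, as $K^\circ$ is an ideal. Its proper definable
subfields have infinite codegree by (i), so they are small. Hence its non-zero
definable derivations are onto.

\begin{fact}\label{f:alg}
In characteristic $0$:
\begin{enumerate}[(i)]
\item \cite{Zel} A Lie algebra satisfying $\ad_y^n=0$ for all $y$ is nilpotent.
\item \cite[Ch.~X]{Jac} The centroid of a simple Lie algebra is a field. The
algebra stays simple after any extension of scalars from its centroid.
\item \cite{Smi} The enveloping algebra of a finitely generated Lie algebra of
subexponential growth has subexponential growth; hence it is an Ore domain.
\item \cite{Mat} Over an algebraically closed field $C$, let
$S=\bigoplus_{k\in\bZ}S_k$ be a perfect graded Lie algebra with no proper
non-zero graded ideal. If the dimensions of the $S_k$ are bounded and $S_k=0$
for $k\ll0$, then $S$ is finite-dimensional or isomorphic to $C[t]\pd$.
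\end{enumerate}
\end{fact}

\subsection{General lemmas}

\begin{lemma}\label{l:scalars}\leavevmode
\begin{enumerate}[(i)]
\item A non-abelian definable Lie ring $\fg$ with no proper non-zero definable
ideal is simple. Its centroid $\Gamma$ is a definable field, acting definably.
\item Let $F$ be a definable field and $C$ the hull of $\bQ$ in $F$. Then $C$ is
a field. Subquotients of definable $F$-vector spaces are $C$-vector spaces,
finite-dimensional if of finite rank. Definable additive maps between them are
$C$-linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $\alpha$ with $\fg$ large, hence connected. Let $v\neq0$. The sum of
the connected subspaces $w[\fg,v]$, for $w$ a product of inner derivations, is a
non-zero definable ideal. So $\fg=\sum_{i\leq n}w_i[\fg,v]$, and $\fg$ is simple.
The graph of $\gamma\in\Gamma$ is the set of pairs
$(\sum w_i[y_i,v],\sum w_i[y_i,\gamma v])$. It is a first-order condition on
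$\gamma v$ that this set be the graph of an element of the centroid.

(ii) $C$ is a domain whose injective endomorphisms are onto, so it is a field.
The scalars preserving a given subspace form a subspace containing $\bQ$, hence
$C$. Apply this to graphs as well. Finally $\U(C^k)\geq k$.
\end{proof}

The next lemma is a variant of Zilber's field theorem.

\begin{lemma}[linearising]\label{l:lin}
Let $V$ be connected and $\fw$ a set of definable endomorphisms leaving no
proper non-zero subspace invariant. Let $A\neq0$ be a commutative ring of
endomorphisms, generated (without unit) by families, with $[\fw,A]\subseteq A$.
Then $A$ is a large definable field, over which $V$ is finite-dimensional.
\end{lemma}
\begin{proof}
Let $V_0$ be a minimal non-zero connected $A$-invariant subspace, and $\fm$ its
annihilator in $A$. Elements of $A\setminus\fm$ are onto $V_0$. Put
$V_i=\{v:\fm^iv=0\}^\circ$. Since $[\fw,\fm^{i+1}]\subseteq\fm^i$, we have
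$\fw V_i\subseteq V_{i+1}$. The chain $(V_i)$ stops, so it reaches $V$. Thus
$\fm$ is the nilradical of $A$, which derivations preserve in characteristic
$0$. So $\{v:\fm v=0\}$ is $\fw$-invariant, and $\fm=0$. Likewise
$\{v:Av=0\}=0$.

A non-zero $a\in A$ has a small $A$-invariant kernel in $V_0$. This kernel is
killed by $A$, so it is zero. For $0\neq v\in V_0$, the space $Av$ is a sum of
connected subspaces and equals $V_0$. Hence $a\mapsto av$ is bijective, $A$ is a
finite sum of families, and $Aa=A$ for $a\neq0$. So $A$ is a large definable
field. Its unit acts as the identity because $\{v:Av=0\}=0$.
\end{proof}

\begin{lemma}[Fitting]\label{l:fit}
Let $\fg$ be connected of dimension $n>0$, let $x\in\fg$ and $D=\ad_x$. Put
\[\fg^0=(\ker D^n)^\circ,\qquad\fg^1=\im D^n,\qquad
L=\fg^1\cap\bigcup_k\ker D^k.\]
Then $\fg=\fg^0+\fg^1$. Both $\fg^0$ and $L$ are subrings normalising $\fg^1$,
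and $[\fg^0,L]=0$, $DL=L$. Moreover:
\begin{itemize}
\item if $L\neq0$, then $(\overline L,x_1)$ is a surjective pair for some $x_1$;
\item if $L=0$, then $\fg=\fg^0\oplus\fg^1$, $x\in\fg^0$, and $D$ is bijective
on $\fg^1$.
\end{itemize}
\end{lemma}
\begin{proof}
The images of the $D^k$ are connected, so they are constant for $k\geq n$.
Hence $D$ is onto $\fg^1$ and $DL=L$. Also $\fg=\ker D^n+\fg^1=\fg^0+\fg^1$, and
$\fg^0=(\ker D^k)^\circ$ for $k\geq n$. The formula
$[y,D^Nz]=\sum_i(-1)^i\binom NiD^{N-i}[D^iy,z]$ shows that $\bigcup_k\ker D^k$
normalises $\fg^1$. By Leibniz's rule, $\fg^0$ and $L$ are subrings. For
$l\in L$, the connected space $[\fg^0,l]$ lies in some $\fg^1\cap\ker D^k$, which
is small; so it is zero.

Write $x=x_0+x_1$ with $x_i\in\fg^i$. Then $x_1\in L$, and $\ad_{x_1}=D$ on $L$.
Both cases follow.
\end{proof}

In a Lie ring, put $\langle y_1,y_2,y_3\rangle=\sum_\pi\operatorname{sgn}(\pi)
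\ad_{y_{\pi1}}\ad_{y_{\pi2}}\ad_{y_{\pi3}}$. In $A\pd$ one has
\begin{equation}\label{e:wr}
\langle a_1,a_2,a_3\rangle=\text{multiplication by }
-2\det\bigl(\pd^{\,i-1}a_j\bigr)_{i,j\leq3}.
\end{equation}
Indeed, each term contains three derivatives, and alternation needs all three
to fall on the $a_j$. The constant is read off from $1,t,t^2$.

\begin{lemma}[Wronskians]\label{l:wr}
Let $\fs$ be connected and satisfy the multilinear identities of $\bQ[t]\pd$.
Let $A$ be the ring generated by its operators $\langle y_1,y_2,y_3\rangle$.
\begin{enumerate}[(i)]
\item If $\fs$ is simple and $A\neq0$, then $\fs$ is finite-dimensional over a
definable field or is a Witt ring.
\item If $\bQ[t]\pd$ is a dense subring of $\fs$, then $A$ is a definable
commutative ring with a unit and a derivation, and $\fs\simeq A\pd$ compatibly
with $\bQ[t]\subseteq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $\delta_y=[\ad_y,\cdot\,]$ is a derivation of $A$. By \eqref{e:wr}, the
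identities of $\bQ[t]\pd$ imply that $A$ is commutative and that
$\delta_y(a)z=\delta_z(a)y$. It follows that
$[ay,by]=(a\,\delta_yb-b\,\delta_ya)y$.

(i) By Lemma~\ref{l:lin}, $A$ is a field over which $\fs$ is finite-dimensional.
If all $\delta_y$ vanish, the bracket is $A$-bilinear. If $\delta_y(a)\neq0$,
then $\fs=Ay$ is a Witt ring.

(ii) Let $x=1\pd$. Then $Ax$ is a sum of connected subspaces and contains
$\bQ[t]\pd$, so $Ax=\fs$. By commutativity $a\mapsto ax$ is bijective. So $A$ is
a finite sum of families, and we take $\pd=\delta_x$.
\end{proof}

The last lemma is purely algebraic. Let $\Omega$ be an uncountable
algebraically closed field, and $\fk$ a nilpotent Lie algebra over $\Omega$ of
dimension $<|\Omega|$. Call a $\fk$-module $M$ (left or right) \emph{triangular}
if it has a finite series on whose factors $\fk'$ acts trivially. A
\emph{weight} of $M$ is a character of the enveloping algebra $\cU(\fk)$ which
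vanishes on the annihilator of $M$. Weights of a submodule or quotient are
weights of $M$. A weight of a finite sum of submodules is a weight of one of
them.

\begin{lemma}\label{l:wt}
Let $M$ be triangular and $u\in\cU(\fk)$.
\begin{enumerate}[(i)]
\item If $u$ kills a generator of $M$, then every weight vanishes at $u$.
\item If $M$ is finitely generated, every weight is that of a one-dimensional
quotient.
\item If every weight vanishes at $u$, then $u$ is nilpotent on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M_0=M$ and $M_{i+1}=\fk'M_i$; this series reaches $0$. The factor
$M_{i+1}/M_{i+2}$ is a quotient of $\fk'\otimes M_i/M_{i+1}$. As $\fk$ is
nilpotent, the latter has a finite series whose factors are sums of copies of
$M_i/M_{i+1}$. So an element killing $M/M_1$ is nilpotent on $M$. Now $\cU(\fk)$
acts on $M/M_1$ through a commutative algebra. This gives (i). Nakayama's lemma
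gives (ii), and the Nullstellensatz for algebras of dimension $<|\Omega|$ gives
(iii).
\end{proof}

\section{The proofs}

\S~\ref{s:any} treats arbitrary rank. \S~\ref{s:modules} is independent of it.
The two are combined in \S~\ref{s:main}.

\subsection{Arbitrary rank}\label{s:any}

\begin{theorem}\label{t:any}
For a simple superstable Lie ring $\fg$ of characteristic $0$, the following are
equivalent:
\begin{enumerate}[(a)]
\item $\fg$ is a finite-dimensional Lie algebra over a definable field;
\item no $x\neq0$ lies in $\im\ad_x^3$;
\item $\fg$ contains no surjective pair.
\end{enumerate}
\end{theorem}

\paragraph{The main idea.}
Under a Cartan subring, each irreducible piece of $\fg$ has its own field.
Nothing says that these fields match, so there could be a continuum of roots.
But dimension allows only linearly many roots in a subspace, whereas Jacobi's
identity demands quadratically many.

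\paragraph{The proof starts.}
Assume (a), and let $0\neq x\in\im\ad_x$. Then $x$ is nilpotent and lies in a
subalgebra $\mathfrak{sl}_2$. This subalgebra is killed by $\ad_x^3$ and has an
invariant complement, whence (b). Clearly (b) implies (c).

From now on assume (c). Choose $\alpha$ with $n=\dim\fg>0$, and let $\Gamma$ be
the centroid. The second case of Lemma~\ref{l:fit} holds for every element.

\begin{proposition}\label{p:cartan}
There is $x$ such that $\fh=\fg^0(x)$ is nilpotent. Moreover
$0\neq\fg^1=\sum_{i\leq n}[\fh,v_i]$ for some $v_i\in\fg^1$. The module $\fg^1$
has a finite $\Gamma$-invariant series whose factors are lines over large
fields, each generated by the image of $\fh$.
\end{proposition}
\begin{proof}
Choose $x$ with $\dim\fg^0(x)$ minimal, and let $y\in\fh$. For $0\neq q\in\bQ$,
the kernel of $\ad_{x+qy}$ on $\fg^1$ is an eigenspace of $\ad_x^{-1}\ad_y$. So
it is small for almost all $q$. For such $q$ we get $\fg^0(x+qy)\leq\fh$, with
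equality by minimality. Thus $(\ad_x+q\ad_y)^n$ vanishes on $\fh$ for almost all
$q$, and so does $\ad_y^n$. By Fact~\ref{f:alg}(i), $\fh$ is nilpotent; hence
$\fg^1\neq0$.

A definable submodule $V\leq\fg^1$ satisfies $V=[x,V]=\sum_{v\in V}[\fh,v]$. So
it is connected and $\Gamma$-invariant. This gives the $v_i$, and a finite
series with irreducible factors. On a factor, apply Lemma~\ref{l:lin} to the
last non-zero term of the lower central series of the image of $\fh$. We get a
large field over which $\fh$ acts linearly. By Lie's theorem the factor is a
line.
\end{proof}

Extend scalars from $\Gamma$ to an algebraically closed field $\Omega$ of
cardinality $>|\fg|$, keeping the notation $\fg,\fh,\fg^1$. The algebra $\fg$
remains simple. It is a triangular $\fh$-module, and still
$\fg^1=\sum_i[\fh,v_i]$.

Let $\Phi\neq\emptyset$ be the set of weights of $\fg^1$; those of $\fg$ are
$\Phi\cup\{0\}$. By Lemma~\ref{l:wt}(ii), each $\chi\in\Phi$ has an
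\emph{eigenform}: a linear form $\phi\neq0$ on $\fg$, zero on $\fh$, with
$\phi([h,v])=\chi(h)\phi(v)$. Notice that $\chi(x)\neq0$. Put
\[\phi_j(y_1,\dots,y_j)=\phi([y_1,[y_2,\dots,[y_{j-1},y_j]\dots]]).\]
The $j$-linear forms on $\fg$ are a triangular right module for $\fh^j$, acting
on the arguments. By a \emph{weight of a form} we mean a weight
$(\chi_1,\dots,\chi_j)$ of the submodule it generates. For $S\subseteq
\{1,\dots,j\}$, let $\iota_S\colon\cU(\fh)\to\cU(\fh^j)$ be the diagonal action
on the arguments in $S$; write $\iota$ when $S$ is everything. By
Lemma~\ref{l:wt}(i), a weight of $\phi_j$ satisfies $\sum\chi_i=\chi$.

\begin{proposition}\label{p:finite}
There are an eigenform $\psi$ and a finite set $\Psi\subseteq\Phi\cup\{0\}$ such
that, for every $\ell$, the last entry of every weight of $\psi_\ell$ lies in
$\Psi$.
\end{proposition}

\begin{step}\label{st:linear}
A vector subspace of $\fh^*$ of dimension $r$ contains at most $nr$ elements of
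$\Phi$.
\end{step}
\begin{proof}
The map $\phi\mapsto(\phi([\,\cdot\,,v_i]))_i$ embeds $(\fg^1)^*$ into
$(\fh^*)^n$. It sends an eigenform of weight $\chi$ into $(\Omega\chi)^n$.
Eigenforms of distinct weights are linearly independent.
\end{proof}

\begin{step}\label{st:quadratic}
The entries of a weight of $\phi_j$ lie in $\Phi\cup\{0\}$ and span a space of
dimension $r<2n$.
\end{step}
\begin{proof}
Say that a multilinear Lie monomial $m$ \emph{survives} if the given tuple is a
weight of $\phi\circ m$. Suppose $m$ survives and has a sub-bracket in the
variables indexed by $S$. If $u\in\cU(\fh)$ kills $\fg$, then $\iota_S(u)$ kills
$\phi\circ m$. By Lemma~\ref{l:wt}(i), $\sum_{i\in S}\chi_i\in\Phi\cup\{0\}$.

Let $P_i$ be the span of $\chi_i,\dots,\chi_j$, and $P_{j+1}=0$. Suppose
$\chi_i\notin P_{i+1}$. If $i<j$, write $[y_i,z]=-\ad_zy_i$, where
$z=[y_{i+1},[\dots,y_j]]$. Expand $\ad_z$ into products of the $\ad_{y_k}$,
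$k>i$. One of the resulting monomials survives. So for some ordering
$k_1,k_2,\dots$ of these indices, all of
\[\chi_i,\quad\chi_i+\chi_{k_1},\quad\chi_i+\chi_{k_1}+\chi_{k_2},\quad\dots\]
lie in $\Phi\cup\{0\}$. They affinely span $\chi_i+P_{i+1}$. Therefore
$P_i\setminus P_{i+1}$ contains at least $\dim_\Omega P_i$ elements of $\Phi$,
which also holds if $i=j$. Summing, $r(r+1)/2\leq nr$ by Step~\ref{st:linear}.
\end{proof}

\begin{step}\label{st:subst}
Let $(\chi_1,\dots,\chi_j)$ be a weight of $\phi_j$ with $\chi_j\neq0$. There is
an eigenform $\psi$ of weight $\chi_j$ such that, for every weight
$(\eta_1,\dots,\eta_\ell)$ of any $\psi_\ell$, the tuple
$(\chi_1,\dots,\chi_{j-1},\eta_1,\dots,\eta_\ell)$ is a weight of
$\phi_{j-1+\ell}$.
\end{step}
\begin{proof}
We may assume $j>1$. Write $\bar\chi=(\chi_1,\dots,\chi_{j-1})$. For $v\in\fg^1$
put $\Theta(v)=\phi_j(\,\cdot\,,\dots,\cdot\,,v)$, and let $N$ be the
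$\fh^{j-1}$-module generated by $\Theta(\fg^1)$. Since
$\Theta([h,v])=\Theta(v)(\chi(h)-\iota(h))$, it is generated by the
$\Theta(v_i)$. If $u$ kills $N$, then $u\otimes x^n$ kills $\phi_j$, and so
$\bar\chi(u)\chi_j(x)^n=0$. Thus $\bar\chi$ is a weight of $N$. Let
$\lambda\colon N\to\Omega$ be a quotient of that weight. Then
$\psi=\lambda\circ\Theta$, extended by zero on $\fh$, is an eigenform of weight
$\chi_j$.

Suppose $\sum_ku_k\otimes u'_k$ annihilates the module generated by
$\phi_{j-1+\ell}$. Then it kills $\phi_{j-1+\ell}\cdot(1\otimes\iota(x)^n)$. In
other words, writing $b$ for the iterated bracket,
\[\sum_k\Theta\bigl(\ad_x^n\,b(u_k'\bar z)\bigr)u_k=0
\qquad\text{for all }\bar z\in\fg^{\otimes\ell}.\]
Apply $\lambda$ and divide by $\chi_j(x)^n$. We find that
$\sum_k\bar\chi(u_k)u_k'$ kills $\psi_\ell$. By Lemma~\ref{l:wt}(i),
$\sum_k\bar\chi(u_k)\bar\eta(u'_k)=0$.
\end{proof}

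\begin{proof}[Proof of Proposition~\ref{p:finite}]
Among all weights of all $\phi_j$ with non-zero last entry, choose one whose
span $P$ has maximal dimension. This is possible by Step~\ref{st:quadratic}.
Take $\psi$ from Step~\ref{st:subst}. If $\eta_\ell\neq0$, the span of the
concatenated tuple contains $P$, because $\sum\eta_i=\chi_j$. So it equals $P$.
Hence $\Psi=(P\cap\Phi)\cup\{0\}$ works, and it is finite by
Step~\ref{st:linear}.
\end{proof}

\begin{proposition}
The centroid $\Gamma$ is large.
\end{proposition}
\begin{proof}
Let $M_\ell$ be the span of the forms $\psi\circ\ad_{y_1}\cdots\ad_{y_k}$ with
$k\leq\ell$, and $M=\bigcup M_\ell$. For $h\in\fh$ put
$p_h(T)=\prod_{\chi\in\Psi}(T-\chi(h))$. By Proposition~\ref{p:finite} and
Lemma~\ref{l:wt}(iii), each $M_\ell$ is killed by a power of $p_h(\ad_h)$.

We claim that $M=M_\ell$ for some $\ell$. Indeed $\gr M$ is a quotient of the
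symmetric algebra of $\fg$ by a graded ideal containing $\fh$. On it, $x$ acts
as a scalar minus the derivation $\delta$ induced by $\ad_x$. So $\delta$ is
algebraic on each homogeneous component, with all its eigenvalues in one finite
set. The component of degree one is a quotient of $\fg^1$, so $\delta$ is onto
there. It is therefore a finite sum of generalised eigenspaces $Y_\mu$ with
$\mu\neq0$. Now $Y_\mu^k$ has eigenvalue $k\mu$, so it vanishes for large $k$.
This proves the claim.

The common kernel of $M$ is a proper ideal of $\fg$, hence zero. So each
$\ad_h$ is algebraic over $\Omega$. Return to the original ring. There each
$\ad_h$ is algebraic over $\Gamma$, which is algebraically closed. Hence the
large fields of Proposition~\ref{p:cartan} are equal to $\Gamma$.
\end{proof}

So $\fg$ is finite-dimensional over $\Gamma$, and Theorem~\ref{t:any} is proved.

\subsection{Modules over a Witt ring}\label{s:modules}

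From here on $\alpha=1$, so small means of finite rank.

\begin{theorem}\label{t:mod}
Let $K\pd$ be a definable Witt ring of characteristic $0$ and $(V,\rho)$ a
non-zero definable module, both of rank $<\omega^2$. Then $\rho(1)$ is not
bijective.
\end{theorem}

\paragraph{The main idea.}
A priori $V$ has no relation to $K$ and no eigenvector. Counting dimensions
gives a non-zero annihilator. The annihilator gives a linear form on $V$ which
only sees vector fields near finitely many points. A second count leaves one
point, and then $K$ is a quotient of $V$.

\paragraph{The proof starts.}
Suppose $\rho(1)$ is bijective. We may assume $V$ is minimal. The field $K$ is
large, being infinite-dimensional over its constants. So
$V=\sum_{i\leq d}\rho(K)v_i$ for some $v_i$. The constants have finite rank, so
they form the field $C$ of Lemma~\ref{l:scalars}(ii). Fix $t$ with $t'=1$. The
hull of $C[t]$ is a large subfield, so $C[t]$ is dense in $K$.

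Tensor products are over $C$. The ring $K_j=K^{\otimes j}$ is a domain, with
elements $t_1,\dots,t_j$ and derivations $\pd_1,\dots,\pd_j$. Put
$\Delta=\prod_{a<b}(t_a-t_b)$. Let $\cU$ be the enveloping algebra of $K\pd$. Let
$\mu_j\colon K_j\to\cU$ be the ordered product, and $\rho_j=\rho\circ\mu_j$. The
bracket has order one, so:
\begin{equation}\label{e:swap}
\text{if $(t_a-t_{a+1})^2$ divides $\xi$, swapping factors $a$ and $a+1$ does
not change $\mu_j(\xi)$.}
\end{equation}

\begin{proposition}\label{p:ann}
Some non-zero element of $\cU$ kills $V$.
\end{proposition}
\begin{proof}
A Lie word of length $N$ in finitely many given elements is a combination of
differential monomials of degree $N$ with $N-1$ derivatives. The number of these
is subexponential in $N$. By Fact~\ref{f:alg}(iii), $\cU$ is an Ore domain; let
$F$ be its skew field of fractions.

Fix $v\in V$. Define $f_k\in\Hom(K,V)$ by $f_k(w)=\rho(t^kw)v$, and let $\cU$ act
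on the values. It suffices to prove that $f_0$ is a torsion element. For then a
common left multiple kills every $\rho(K)v_i$.

Write $(t_1-T)^2(t_2-T)^2=\sum_{k\leq4}\sigma_kT^k$. Let $Q$ be the set of
$\xi\in K_2$ with $\rho_2(\sigma_k\xi)v=0$ for all $k$. For $\xi\in Q$, two uses
of \eqref{e:swap} give
\[\sum_k\rho_2(\sigma_k\xi)f_k(w)=\sum_k\rho(t^kw)\rho_2(\sigma_k\xi)v=0.\]
Suppose $f_0$ is not torsion. Apply a linear form on $F\otimes_\cU\Hom(K,V)$ and
clear denominators on the right. We obtain $y_0,\dots,y_4\in\cU$, not all zero,
such that $\sum_k\mu_2(\sigma_k\xi)y_k=0$ for all $\xi\in Q$.

Let $e$ be the largest degree of a $y_k$. Their symbols of degree $e$ lie in
$S^e(E)$ for some finite-dimensional $E\leq K$. Choose a point of $E^*$ at which
their values $\gamma_k$ are not all zero. Take symbols in the relation, split
$K=E\oplus E'$, keep the part of degree two in $E'$, and evaluate at that point.
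We find that $\sigma\xi$ vanishes in $S^2(K/E)$, where
$\sigma=\sum\gamma_k\sigma_k$ is a non-zero symmetric polynomial in $t_1,t_2$.
Put $E_1=C(t)E$. Since $(K/E_1)^{\otimes2}$ is torsion-free over $C[t_1,t_2]$,
every $\xi\in Q$ vanishes in $S^2(K/E_1)$.

Now $E_1$ is a countable union of definable sets of finite rank. By saturation,
a large space cannot be covered in this way. So we may choose $b_1,\dots,b_N$
linearly independent modulo $E_1$, with $N>5\dim V$. The tuples $(a_i)$ with
$\sum a_i\otimes b_i\in Q$ form the kernel of a map $K^N\to V^5$, a large space.
But for all of them $a_i\in E_1+\sum_lCb_l$, a contradiction.
\end{proof}

\begin{proposition}\label{p:diag}
For some $j\geq1$, the map $\rho_j$ kills a non-zero ideal of $K_j$. Whenever it
does, it kills $\Delta^mK_j$ for some $m$.
\end{proposition}
\begin{proof}
The maps $\mu_i$ identify $\cU$, as an adjoint module, with the sum of the
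spaces of symmetric tensors in the $K_i$. Let $s\in K_j$ be the top component of
a non-zero element killing $V$. Define
$R(a_1\otimes\dots\otimes a_j)=\ad_{a_1}\otimes\dots\otimes\ad_{a_j}$.

Let $\eta\in\Delta^{2j}K_j$ be symmetric, and expand the adjoint action of
$\mu_j(\eta)$ on $K_i$. A term in which two factors act on the same slot
differentiates $\eta$ at most $j$ times and restricts it to a diagonal. So it
vanishes. Hence $\mu_j(\eta)$ acts as $0$ on $K_i$ for $i<j$, and as
$j!\,R(\eta)$ on $K_j$. It follows that $\rho_j$ kills $R(\eta)R(\tilde\eta)s$ for
any two such tensors.

In one variable, $\ad_a\ad_b=ab\,\pd^2-a'b\,\pd+(a'b'-ab'')$. Extended linearly,
this sends $(t_1-t_2)^2g$ to the multiplication by $-4\bar g$, where
$\bar g\in K$ is the product of the two factors of $g$. For a symmetric
$f\in K_j$, use this in each slot with
\[\sum\eta\otimes\tilde\eta=(f\Delta^{2j}\otimes\Delta^{2j})
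\prod_{a,b}(t_a\otimes1-1\otimes t_b)^2.\]
We get $\rho_j(\Delta^{4j+4}sf)=0$. By \eqref{e:swap}, this holds for every
$f\in K_j$.

Now let $\fa\neq0$ be the largest ideal killed by some $\rho_j$. The kernel of
$\rho_j$ is stable under the adjoint action of each $t^l$. So $\fa$ is stable
under the derivations $\sum_it_i^l\pd_i$. Inverting a Vandermonde matrix, the
ideal $K_j\cap\fa K_j[\Delta^{-1}]$ is stable under every $\pd_i$. Take in it a
non-zero element $\sum a_l\otimes\beta_l$ of minimal length, with $a_1=1$.
Applying $\pd_1$ shows that all $a_l$ lie in $C$. Repeating this on the other
factors, the ideal contains $1$.
\end{proof}

Choose $j=k+1$ minimal in Proposition~\ref{p:diag}; then $k\geq1$. Let $\Omega$
be an algebraic closure of the fraction field of $K_k$, and
$p_1,\dots,p_k\colon K\to\Omega$ the natural embeddings. Taylor expansion gives
a Lie morphism
\[\Omega\otimes K\pd\longrightarrow\prod_{i\leq k}\Omega[[z_i]]\pd_i,\qquad
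a\longmapsto\Bigl(\sum_lp_i(\pd^la)\,z_i^l/l!\Bigr)_i.\]
It is onto modulo the $z_i^m$, as the $p_i(t)$ are distinct. Let $\fj_m$ be its
kernel modulo the $z_i^m$. Let $\cS_m$ be the space of linear forms on
$\Omega\otimes V$ which vanish on $\fj_m(\Omega\otimes V)$. Since
$V=\sum\rho(K)v_i$,
\begin{equation}\label{e:growth}
\dim_\Omega\cS_m\leq dkm.
\end{equation}

\begin{proposition}\label{p:point}
For some $i$, a non-zero linear form on $\Omega\otimes V$ is killed by all
$a\in\Omega\otimes K\pd$ with $p_i(a)=p_i(a')=0$.
\end{proposition}

\begin{step}
Some $\cS_m$ is non-zero.
\end{step}
\begin{proof}
Let $\Theta(v)$ be the class of $\eta\mapsto\rho_k(\eta)v$ in
$\Omega\otimes_{K_k}\Hom(K_k,V)$. Suppose $\Theta=0$. Then
$\rho_k(\beta K_k)v_i=0$ for some $\beta\neq0$ and all $i$. The adjoint action
maps $\beta^2K_k$ into $\beta K_k$. So $\rho_k(\beta^2K_k)$ kills every
$\rho(K)v_i$, against the minimality of $j$. Hence $\Theta\neq0$.

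Let $\rho_{k+1}$ kill $\Delta^mK_{k+1}$, and put $q(T)=\prod_{i\leq k}(T-t_i)$.
By Hermite interpolation there are $h_{il}\in C[t_1,\dots,t_k,\Delta^{-1}][T]$
such that every $a\in C[t]$ satisfies
\[a(T)\equiv\sum_{i\leq k,\ l<m}p_i(\pd^la)\,h_{il}(T)\pmod{q^m}.\]
Hence, for all $\eta\in K_k$ divisible by a fixed large power of $\Delta$,
\[\rho_{k+1}(\eta\otimes a)=
\sum_{i,l}\rho_{k+1}\bigl(\eta\,p_i(\pd^la)\,h_{il}(t_{k+1})\bigr).\]
For each $\eta$, both sides are definable and additive in $a$. By density the
equality holds for all $a\in K$. So the $\Omega$-linear extension of $\Theta$
vanishes on $\fj_m(\Omega\otimes V)$.
\end{proof}

\begin{step}
Only one point is needed.
\end{step}
\begin{proof}
The union of the $\cS_m$ is a right module over $\prod_i\Omega[[z_i]]\pd_i$,
which maps $\cS_m$ into $\cS_{m+1}$. Choose a non-zero submodule on which as many
factors as possible act trivially. The remaining factors have no non-zero fixed
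vector in it. At least one remains, since $V=\rho(K)V$. By \eqref{e:growth} and
Lie's theorem, the submodule contains a common eigenvector $\phi$ of
$\prod_iz_i\Omega[[z_i]]\pd_i$. Then $\phi\in\cS_2$.

Suppose an eigenvector of $z_i\Omega[[z_i]]\pd_i$ is killed by a power of
$\pd_i$. It then generates a finite-dimensional module under the $i$th factor.
The kernel of this action is an ideal containing some $z_i^m\Omega[[z_i]]\pd_i$,
so it is the whole factor. Consequently, if two factors remain, say the first
two, then $\phi\,\pd_1^a\pd_2^b\neq0$ for all $a,b$. These forms have distinct
eigenvalues under $(z_1\pd_1,z_2\pd_2)$, and they lie in $\cS_{a+b+2}$. This
contradicts \eqref{e:growth}. So exactly one factor remains, and $\phi$ proves
Proposition~\ref{p:point}.
\end{proof}

\begin{proposition}
The configuration is impossible.
\end{proposition}
\begin{proof}
Let $\fj\leq K\otimes K\pd$ consist of the $\sum c\otimes a$ with
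$\sum ca=\sum ca'=0$, and let $Y=(K\otimes V)/\fj(K\otimes V)$. By
Proposition~\ref{p:point}, $Y\neq0$. The natural map $\pi\colon V\to Y$
satisfies
\[\pi(\rho(a)v)=a\,\pi(\rho(1)v)+a'\bigl(\pi(\rho(t)v)-t\,\pi(\rho(1)v)\bigr).\]
So $Y$ is finite-dimensional over $K$, and $\pi$ is definable.

Since $\fj$ is stable under $\pd\otimes1+1\otimes\pd$, the operator
$\pd\otimes1+1\otimes\rho(1)$ induces an operator $\nabla$ on $Y$ as in
Fact~\ref{f:fields}(ii). Take a basis killed by $\nabla$. A coordinate of $\pi$
in this basis is a non-zero definable map $\phi\colon V\to K$ with
$\phi\circ\rho(1)=\pd\circ\phi$. For a suitable $v$, the map
$a\mapsto\phi(\rho(a)v)=c_0a+c_1a'$ is non-zero. Its kernel is small, so it is
onto. Thus $V/\ker\phi\simeq K$, and $\rho(1)$ induces $\pd$ there. But $\pd$ is
not injective.
\end{proof}

This proves Theorem~\ref{t:mod}.

\subsection{Rank below $\omega^2$}\label{s:main}

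\begin{theorem}\label{t:main}
A simple superstable Lie ring $\fg$ of characteristic $0$ and rank $<\omega^2$ is
a finite-dimensional Lie algebra over a definable field, or is definably a Witt
ring.
\end{theorem}

\paragraph{The main idea.}
If $\ad_x$ is onto, solving $[x,h]=x$ provides an element with integer
eigenvalues. Its eigenspaces contain a copy of $C[t]\pd$, up to a nilpotent
ideal. By Theorem~\ref{t:mod}, they then fill a dense subring of $\fg$, which is
graded and can be identified.

\paragraph{The proof starts.}
Suppose $\fg$ is not finite-dimensional over a definable field. By
Theorem~\ref{t:any} it contains a surjective pair. Let $C$ be the hull of $\bQ$
in the centroid. By Lemma~\ref{l:scalars}, small subquotients of $\fg$ are
finite-dimensional over $C$.

\begin{proposition}\label{p:eigen}
Let $(\fw,x)$ be a surjective pair in $\fg$, let $D=\ad_x$, and let
$L=\fw\cap\bigcup_k\ker D^k$. Then:
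\begin{enumerate}[(i)]
\item $\fw$ is connected, and $L$ is an Artinian $C[D]$-module;
\item $L$ has a $\bZ$-grading for which all its ideals are graded, with
components of bounded dimension that vanish in very negative degrees;
\item there is a subalgebra $L'\leq L$ containing $x$, with a nilpotent ideal
$J$, such that $DL'=L'$, $DJ=J$ and $L'/J\simeq C[t]\pd$, with $x\mapsto1\pd$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) On the finite-dimensional $\fw/\fw^\circ$, the map $D$ is onto, hence
injective. So $x\in\fw^\circ$, and $\fw=[x,\fw]=\fw^\circ$. The kernel of $D$ in
$\fw$ is small; let $s$ be its dimension over $C$. As $D$ is locally nilpotent on
$L$, this module is Artinian.

(ii) Choose $h\in\fw$ with $[x,h]=x$. Then $h\in L$ and
$\ad_hD=D(\ad_h-1)$. So $\ad_h$ preserves the finite-dimensional spaces
$\fw\cap\ker D^k$, and $L$ is graded by the generalised eigenspaces $L_\nu$ of
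$\ad_h$. Also $DL_\nu=L_{\nu-1}$. Let $\nu_1,\dots,\nu_s$ be the eigenvalues on
the kernel of $D$, with multiplicity. Those on $L$ are then the $\nu_i+k$ for
$k\geq0$. Regrade by a morphism $\bZ+\sum\bZ\nu_i\to\bZ$ which is positive at
$1$. Ideals are graded because $h\in L$.

(iii) We use the eigenvalue grading. Put $L'_{-1}=Cx$, $L'_0=Ch$, and
$L'_k=\{y\in L_k:Dy\in L'_{k-1}\}$ for $k\geq1$. Then $DL'=L'$. By Leibniz's rule
and induction on the degree, $L'$ is a subalgebra. For $y\in L'_k$ write
$D^{k+1}y=cx$, and send $y$ to $c\,t^{k+1}/(k+1)!$. This map is onto $C[t]\pd$
and turns $D$ into $\pd$. It is a Lie morphism by the same induction, since
$\pd$ is injective in degrees $\geq0$.

Its kernel $J$ lies in positive degrees and satisfies $DJ=J$. The lower central
series of $J$ consists of $C[D]$-submodules, so it stops. Its intersection is
zero for degree reasons. Hence $J$ is nilpotent.
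\end{proof}

In particular $\fg$ is large and connected. Fix a surjective pair $(\fw,x)$ with
$\fw$ minimal. Since $(\overline{L'},x)$ is a surjective pair,
$\fw=\overline{L'}$.

\begin{proposition}\label{p:nobij}
The element $x$ is bijective on no non-zero definable $\fw$-module of rank
$<\omega^2$.
\end{proposition}
\begin{proof}
Let $V$ be a minimal counterexample. It is connected, as $V=\fw V$. Let $\fs$ be
the image of $\fw$ in its endomorphisms.

Suppose $\fs$ has a non-zero connected abelian ideal. By Lemma~\ref{l:lin}, that
ideal generates a field $K$ over which $V$ is finite-dimensional, and on which
$\fw$ acts by derivations. If $x$ acts non-trivially on $K$, it has a kernel in
$V$ by Fact~\ref{f:fields}(ii). Otherwise $\fw=[x,\fw]$ acts $K$-linearly, and
$[x,h]=x$ makes $x$ nilpotent on $V$. Both are absurd. So $\fs$ has no non-zero
connected soluble ideal.

The ideal $\overline J$ is nilpotent, and connected because
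$\overline J=[x,\overline J]$. So it acts trivially, and $\bQ[t]\pd$ is dense in
$\fs$. By Lemma~\ref{l:wr}(ii), $\fs=A\pd$. The ideals of $A$ are sums of
connected subspaces, so $A$ is Artinian. Its nilradical $\fm$ is $\pd$-stable
and gives a connected nilpotent ideal $\fm\pd$. Hence $\fm=0$ and
$\fs=K_1\pd\times\dots\times K_r\pd$ for some fields $K_i$.

Suppose $r>1$. Let $\mathfrak p<\fw$ be the connected component of the preimage
of $K_1\pd$, and let $y\in\mathfrak p$ lift the unit of $K_1$. Apply
Lemma~\ref{l:fit} to $y$. By minimality of $\fw$, we get $y\in\mathfrak p^0(y)$.
But $\ad_y$ is onto $K_1\pd$, so the connected space $\mathfrak p^0(y)$ has a
small, hence trivial, image there. This is a contradiction. So $\fs$ is a Witt
ring, against Theorem~\ref{t:mod}.
\end{proof}

\begin{proposition}\label{p:ident}
$\fg$ is a Witt ring.
\end{proposition}

\begin{step}
$(\fg,x)$ is a surjective pair, and $L=\bigcup_k\ker\ad_x^k$ is dense in $\fg$.
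\end{step}
\begin{proof}
Take $\fg^0,\fg^1,L$ as in Lemma~\ref{l:fit}. Then
$\fw=\overline{L'}\leq\overline L$, so $\fg^1/\overline L$ is a $\fw$-module. The
map $D=\ad_x$ is onto on $\fg^1$ and on $\overline L$, and its kernel in $\fg^1$
lies in $L$. So it is bijective on the quotient. By Proposition~\ref{p:nobij},
$\fg^1=\overline L$. As $\fg^0$ centralises $\overline L$, the latter is an
ideal. Hence $\fg=\overline L=\fg^1$.
\end{proof}

\begin{step}
Identification.
\end{step}
\begin{proof}
Apply Proposition~\ref{p:eigen} to $(\fg,x)$. The algebra $L$ has a minimal
non-zero ideal $I$. Its hull is an ideal of $\fg$, so $I$ is dense. In particular
$I$ is non-abelian, and $I=[I,I]$.

A perfect, positively graded Lie algebra is zero. So the finite-dimensional
space $I_{\leq0}$ generates $I$ as an ideal of $I$. By Zorn's lemma, $I$ has a
maximal proper graded ideal $M$. By Fact~\ref{f:alg}(iv), $S=I/M$ is
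finite-dimensional or isomorphic to $C[t]\pd$.

The values on $I$ of a multilinear identity of $S$ span an ideal of $L$
contained in $M$. By minimality this ideal is zero. So $I$, and by density
$\fg$, satisfies all multilinear identities of $S$.

Suppose $S$ is finite-dimensional. Then the associative algebra generated by the
inner derivations of $\fg$ satisfies a polynomial identity. So does that of the
subquotient $L'/J\simeq C[t]\pd$. But by \eqref{e:wr} the latter contains the
Weyl algebra, which satisfies none. Hence $S\simeq C[t]\pd$. The same subquotient
shows that the operators $\langle y_1,y_2,y_3\rangle$ of $\fg$ are not all zero.
Lemma~\ref{l:wr}(i) concludes.
\end{proof}

This proves Theorem~\ref{t:main}.

\begin{proof}[Proof of the Corollary]
Let $\fg$ be non-abelian of rank $\omega$. Its proper subspaces are small. So
$\fg$ is connected, its proper definable ideals are central, and $\fg/Z(\fg)$ is
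non-abelian. By Lemma~\ref{l:scalars} this quotient is simple. It has dimension
$1$, so it is a Witt ring by Theorem~\ref{t:main}.

Its subring $\bQ[t]\pd$ has no non-trivial central extension, so it lifts to
$\fg$. The hull of the lift is large, hence equal to $\fg$. By
Lemma~\ref{l:wr}(ii), $\fg\simeq A\pd$ with $t\in A$. A central element $a$ has
$a'=[1,a]=0$, and then $a=-[t,a]=0$. So $Z(\fg)=0$.
\end{proof}

\section{Appendix: questions}\label{s:questions}

\subsection*{Higher ranks}

The bound $\omega^2$ was used to make the kernel of a surjective inner
derivation finite-dimensional over $C$. Beyond it, $\ad_h$ may have infinitely
many eigenvalues on that kernel, as in the example of \S~\ref{s:witt}.

\begin{question}
Does every superstable surjective pair of characteristic $0$ have a definable
subquotient which is a Witt ring?
\end{question}

\begin{question}
Is every simple superstable Lie ring of characteristic $0$ either
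finite-dimensional over a definable field, or of Cartan type over a definable
field with finitely many derivations?
\end{question}

\subsection*{Weaker assumptions}

\begin{question}
What remains of Theorem~\ref{t:main} in supersimple theories, where fields need
not be algebraically closed?
\end{question}

\begin{thebibliography}{McG}\small
\bibitem[Bar]{Bar} D. W. Barnes, On Cartan subalgebras of Lie algebras,
\emph{Math. Z.} 101 (1967).
\bibitem[Ber]{Ber} Ch. Berline, Superstable groups; a partial answer to
conjectures of Cherlin and Zil'ber, \emph{Ann. Pure Appl. Logic} 30 (1986).
\bibitem[BL]{BL} Ch. Berline, D. Lascar, Superstable groups,
\emph{Ann. Pure Appl. Logic} 30 (1986).
\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible
representations of Lie algebra of vector fields on a torus,
\emph{J. reine angew. Math.} 720 (2016).
\bibitem[Cas]{Cas} P. Cassidy, The classification of the semisimple differential
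algebraic groups and the linear semisimple differential algebraic Lie algebras,
\emph{J. Algebra} 121 (1989).
\bibitem[Che]{Che} G. Cherlin, Groups of small Morley rank,
\emph{Ann. Math. Logic} 17 (1979).
\bibitem[CS]{CS} G. Cherlin, S. Shelah, Superstable fields and groups,
\emph{Ann. Math. Logic} 18 (1980).
\bibitem[DK]{DK} A. D'Andrea, V. Kac, Structure theory of finite conformal
algebras, \emph{Selecta Math.} 4 (1998).
\bibitem[DT]{DT} A. Deloro, J. Tindzogho Ntsiri, Simple Lie rings of Morley rank
$4$ (The Spanish Inquisition), arXiv preprint, September 2023.
\bibitem[Gui]{Gui} V. Guillemin, A Jordan--H\"older decomposition for a certain
class of infinite dimensional Lie algebras, \emph{J. Differential Geom.} 2 (1968).
\bibitem[Inv]{Inv} M. Invitti, Lie rings in finite-dimensional theories,
arXiv:2511.06068.
\bibitem[Jac]{Jac} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.
\bibitem[Mat]{Mat} O. Mathieu, Classification of simple graded Lie algebras of
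finite growth, \emph{Invent. Math.} 108 (1992).
\bibitem[McG]{McG} T. McGrail, The model theory of differential fields with
finitely many commuting derivations, \emph{J. Symbolic Logic} 65 (2000).
\bibitem[MS]{MS} A. Myasnikov, M. Sohrabi, $\omega$-stability and Morley rank of
bilinear maps, rings and nilpotent groups, arXiv:1410.2280.
\bibitem[Nes]{Nes} A. Nesin, Nonassociative rings of finite Morley rank, in
\emph{The model theory of groups}, Univ. Notre Dame Press, 1989.
\bibitem[NW]{NW} W. Nichols, B. Weisfeiler, Differential formal groups of
J. F. Ritt, \emph{Amer. J. Math.} 104 (1982).
\bibitem[PeS]{PeS} A. Petukhov, S. Sierra, The Poisson spectrum of the symmetric
algebra of the Virasoro algebra, \emph{Compos. Math.} 159 (2023).
\bibitem[PS]{PS} A. Pillay, \v Z. Sokolovi\'c, Superstable differential fields,
\emph{J. Symbolic Logic} 57 (1992).
\bibitem[Raz]{Raz} Yu. P. Razmyslov, Simple Lie algebras satisfying the standard
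Lie identity of degree $5$, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 49 (1985).
\bibitem[Ros]{Ros} R. Rosengarten, \emph{$\aleph_0$-stable Lie algebras},
PhD thesis, Rutgers University, 1991.
\bibitem[Smi]{Smi} M. K. Smith, Universal enveloping algebras with subexponential
but not polynomially bounded growth, \emph{Proc. Amer. Math. Soc.} 60 (1976).
\bibitem[Zel]{Zel} E. I. Zel'manov, Engel Lie algebras,
\emph{Siberian Math. J.} 29 (1988).
\end{thebibliography}

\end{document}
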